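\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\Ga}{\varGamma}
\newcommand{\two}{({}_{\mathrm{u}}\varGamma^{\wedge 2})_{\mathrm{L}}}
\newcommand{\copr}{\varDelta}
\newcommand{\coun}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\act}{\triangleleft}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\SLq}{\mathrm{SL}_q(2)}
\newcommand{\OSL}{\mathcal{O}(\mathrm{SL}_q(2))}

\title{A Short Proof of the Classification of Hopf-Invariant
Three-Dimensional Calculi on the Quantum Group $\SLq$}
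\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heckenberger showed that for transcendental $q$ there are exactly eleven
Hopf-invariant three-dimensional left-covariant differential calculi on $\SLq$
which are generated by $\w(u^1_2)$, $\w(u^2_1)$, $\w(u^1_1-u^2_2)$ and have at
least three independent left-invariant 2-forms. A short proof of this theorem
is given. It uses no computer algebra, no list of right coideals and no
description of the Hopf dual. It applies to every $q$ which is not a root of
unity, and the completeness of the list is obtained whenever $q^4\neq1$.
\end{abstract}

\noindent
\textbf{MSC (2020):} 16T20, 17B37, 58B32\\
\textbf{Keywords:} quantum groups, left-covariant differential calculus,
quantum tangent space

\section{Introduction}

Covariant differential calculus on Hopf algebras goes back to
S.\,L.~Woronowicz \cite{Wor2}; a textbook account is \cite[Chapter 14]{KS}.
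His 3D-calculus \cite{Wor1} on $\mathrm{SU}_q(2)$ is only left-covariant, but
its spaces of forms have the classical dimensions. K.~Schm\"udgen and
A.~Sch\"uler \cite{SS} found the four three-dimensional calculi on $\SLq$ whose
tangent vectors fit a certain ansatz and annihilate the quantum trace.
Three-dimensional calculi with $U(1)$-symmetry were also studied by
D.\,G.~Pak \cite{Pak}.

A classification without ansatz is due to I.~Heckenberger \cite{H}. His main
result \cite[Theorem 9]{H} says that for transcendental $q$ four natural
conditions leave eleven calculi. The proof starts from A.~Joseph's description
of the Hopf dual of $\OSL$ \cite{J}. The four-dimensional unital right coideals
of this dual are sorted into 63 families, the 2-forms are examined family by
family with a computer algebra system, and invariance under Hopf algebra
automorphisms is imposed at the end. We know of no other proof.

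Here the invariance is used first. It turns the left-invariant 1-forms into a
graded module with three one-dimensional components. Such a module is described
by a few scalars, and the defining relations of $\OSL$ leave three types of
calculi. For each type the number of 2-forms can be read off from the
commutation relations of $U_q(\mathfrak{sl}_2)$. Ten of the eleven calculi are
the solutions of a single condition $f^mk^2\in\{1,f,f^2\}$ on a character $f$,
and the last one is the solution of a linear equation. The result is
Theorem~\ref{t-main}, which contains \cite[Theorem 9]{H}.

Two ingredients come from earlier work. The dimension formula of
Lemma~\ref{l-dim} is a form of a criterion of Sch\"uler \cite[Section 4]{S},
and the idea of evaluating it by counting ordered monomials is from
\cite[Subsection 5.2]{H}. The derivation of scalar equations in
Proposition~\ref{p-types} is close in spirit to the proof of
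\cite[Theorem 1]{SS}. Both statements are proved below, and no result of
\cite{H} is used.

Section~\ref{s-gen} collects the general theory and Section~\ref{s-fun}
introduces the functionals that we need. The three types are found in
Section~\ref{s-types}. Section~\ref{s-restr} treats the 2-forms and the
automorphisms, and Section~\ref{s-main} contains the theorem. We work over
$\comp$ and write $\copr z=z_{(1)}\ot z_{(2)}$. The numbering in \cite{H} and
\cite{SS} is that of the arXiv versions.

\section{Tangent spaces and 2-forms}\label{s-gen}

Let $(\Ga,\dif)$ be a finite-dimensional left-covariant first order
differential calculus (FODC) over a Hopf algebra $\A$ with invertible antipode
$S$. Let $V$ be its space of left-invariant 1-forms and put
$\w(z)=S(z_{(1)})\dif z_{(2)}$. We use the following standard facts, see
\cite{Wor2}, \cite[Chapter 14]{KS} and \cite[Section 1]{SS}.
\begin{itemize}
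\item
$\Ga\cong\A\ot V$ as a left module, $V=\w(\A)$ and $\w(1)=0$. The formula
$\rho\act z=S(z_{(1)})\rho z_{(2)}$ makes $V$ a right $\A$-module, and
\begin{equation}\label{e-leib}
\w(zz')=\w(z)\act z'+\coun(z)\w(z').
\end{equation}
\item
The right ideal $\R=\ker\coun\cap\ker\w$ determines $\Ga$ up to isomorphism.
Its annihilator is $\bX=\comp1\oplus\X$, where $1=\coun$ and
$\X=\{\ell\circ\w\mid\ell\in V^*\}$ is the \emph{quantum tangent space}. The
spaces $\bX$ arising in this way are exactly the finite-dimensional subspaces
of the Hopf dual $\A^\circ$ with $1\in\bX$ and
$\copr\bX\subset\bX\ot\A^\circ$ (\emph{unital right coideals}).
\item
Put $\Sy(z)=\w(z_{(1)})\ot\w(z_{(2)})$. The left-invariant 2-forms of the
universal differential calculus associated with $\Ga$ are
$\two=(V\ot V)/\Sy(\R)$.
\end{itemize}

\begin{lemma}\label{l-dim}
If $\dim V=3$, then $\dim\two=13-\dim\bX^2$, where $\bX^2$ is the span of all
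products of two elements of $\bX$.
\end{lemma}

\begin{proof}
The transpose of $\Sy\colon\R\to V\ot V$ is the map $\X\ot\X\to\R^*$ which sends
$X\ot X'$ to the restriction of $XX'$ to $\R$. Since $\bX$ is the annihilator
of $\R$, its image is isomorphic to $\bX^2/\bX$. Hence
$\dim\Sy(\R)=\dim\bX^2-4$.
\end{proof}

\section{Some functionals on {\boldmath$\OSL$}}\label{s-fun}

From now on $q\neq0$, $q^4\neq1$ and $\A=\OSL$. The generators
$a,b,c,d=u^1_1,u^1_2,u^2_1,u^2_2$ satisfy $\copr u^i_j=\sum_lu^i_l\ot u^l_j$,
$\coun(u^i_j)=\delta_{ij}$ and
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad=1+qbc,\quad da=1+q^{-1}bc.
\end{gather*}
We grade the Hopf algebra $\A$ by $\deg b=1$, $\deg c=-1$, $\deg a=\deg d=0$.
A functional has degree $n$ if it vanishes on all other homogeneous components.
Degrees add under multiplication of functionals.

For $\mu\in\comp^\times$ let $f_\mu$ be the character with
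$f_\mu(a)=\mu^{-1}$, $f_\mu(d)=\mu$ and $f_\mu(b)=f_\mu(c)=0$. Then
$f_\mu f_{\mu'}=f_{\mu\mu'}$. We put $k=f_q$ and $\coun_-=f_{-1}$. The
functionals $x,y,G$ of degrees $1,-1,0$ are defined by
\begin{gather*}
\copr x=1\ot x+x\ot k,\quad \copr y=1\ot y+y\ot k,\quad
\copr G=1\ot G+G\ot1,\\
x(b)=y(c)=G(d)=-G(a)=1,
\end{gather*}
all other values on generators being zero. They exist because the matrices
$\left(\begin{smallmatrix}\coun&x\\0&k\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}\coun&y\\0&k\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}\coun&G\\0&\coun\end{smallmatrix}\right)$, evaluated
at $a,b,c,d$, satisfy the relations of $\A$. With $\nu=q^2/(q^2-1)$ one has the
usual relations
\begin{equation}\label{e-rel}
xf_\mu=\mu^2f_\mu x,\qquad f_\mu y=\mu^2yf_\mu,\qquad
xy=q^2yx+\nu(1-k^2).
\end{equation}
Indeed, a functional $\ell$ with $\copr\ell=g\ot\ell+\ell\ot g'$ for given
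characters $g,g'$ is determined by its values on the generators. This gives the
first two relations. It then applies to $xy-q^2yx$ and $\nu(1-k^2)$ with
$(g,g')=(1,k^2)$, and both take the values $1,0,0,-q^2$ at $a,b,c,d$.

\begin{lemma}\label{l-ind}
The functionals $f_\mu G^ly^ix^j$, where $\mu\in\comp^\times$, $l\geq0$ and
$0\leq i,j\leq2$, are linearly independent.
\end{lemma}

\begin{proof}
Write a nontrivial relation as $\sum h_{ij}y^ix^j=0$, where the $h_{ij}$ are
linear combinations of the $f_\mu G^l$. Choose $(r,s)$ with $r+s$ minimal such
that $h_{rs}$ is a nontrivial combination. We evaluate at $z=a^nc^rb^s$,
$n\geq r$, using
\[
\copr z=(a\ot a+b\ot c)^n(c\ot a+d\ot c)^r(a\ot b+b\ot d)^s.
\]
The $h_{ij}$ vanish on the ideal generated by $b$ and $c$, so
$(h_{ij}y^ix^j)(z)=h_{ij}(a^{n-r+s})\,(y^ix^j)(z)$. In $\copr z$ the first
tensor factors have degree $\geq-r$ and the second ones have degree $\leq s$.
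Hence $(y^ix^j)(z)=0$ unless $i\leq r$ and $j\leq s$. For $(i,j)=(r,s)$ only
the term $a^nc^ra^s\ot a^{n+r}b^s$ contributes. Thus
\[
0=h_{rs}(a^{n-r+s})\,q^{-rs}\,y^r(a^{n+s}c^r)\,x^s(a^{n+r}b^s).
\]
By the formulas for $\copr x$ and $\copr y$, each of the last two factors is
$1$ or $q+q^{-1}\neq0$. So $h_{rs}(a^n)=0$ for all large $n$. This is
impossible, since the sequences $(f_\mu G^l)(a^n)=\mu^{-n}(-n)^l$ are linearly
independent on every half-line.
\end{proof}

\section{Graded calculi}\label{s-types}

We call a left-covariant FODC over $\A$ \emph{graded} if $\R$ is a graded
subspace of $\A$. As in \cite{H} we consider the condition
\begin{itemize}
\item[(LI)] $\w(b)$, $\w(c)$, $\w(a-d)$ is a basis of $V$.
\end{itemize}

\begin{prop}\label{p-types}
The graded calculi with property {\rm(LI)} are those for which $\bX$ is one of
the spaces
\begin{itemize}
\item[{\rm I.}] $\Lin\{1,f,f^ix,f^jy\}$, where $f=f_\mu$, $\mu^2\neq1$ and
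$i,j\in\{0,1\}$,
\item[{\rm II.}] $\Lin\{1,G,x,y\}$,
\item[{\rm III.}] $\Lin\{1,yx+\delta k^2,x,y\}$, where
$\delta(q^{-2}-q^2)\neq1$.
\end{itemize}
\end{prop}

\begin{proof}
The coproducts of $x,y,G$ show that these spaces are unital right coideals.
Their spanning elements are homogeneous, so the calculi are graded. Evaluation
at $b,c,a-d$ gives (LI); in type III note that
$(yx+\delta k^2)(a-d)=\delta(q^{-2}-q^2)-1$.

Conversely, let $\Ga$ be graded with property (LI). Then
$V\cong\ker\coun/\R$ is a graded module with a basis $\w_+=\w(b)$, $\w_0$,
$\w_-=\w(c)$ of degrees $1,0,-1$, where $\w_0$ may still be rescaled. By
\eqref{e-leib}, $\w_+\act c=\w(bc)=\w_-\act b$. Hence there are scalars such
that
\begin{gather*}
\w(a)=s\w_0,\qquad \w(d)=t\w_0,\qquad s\neq t,\\
\begin{aligned}
\w_+\act a&=\beta\w_+,\quad&\w_+\act b&=0,&\w_+\act c&=p\w_0,\\
\w_0\act a&=\lambda\w_0,&\w_0\act b&=\xi\w_+,\quad&\w_0\act c&=\eta\w_-,\\
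\w_-\act a&=\gamma\w_-,&\w_-\act b&=p\w_0,&\w_-\act c&=0.
\end{aligned}
\end{gather*}
The relation $bc=cb$, applied to $\w_\pm$, gives $p\xi=p\eta=0$. So $bc$ acts
as zero, and $d$ acts as the inverse of $a$. By \eqref{e-leib} the eight
scalars therefore determine $\w$, and with it $\Ga$. Now apply $\w$ to the
relations for $da$, $ad$, $ab$, $ac$, and let the relations for $ab$, $ac$ act
on $\w_0$. We get
\begin{align}
s+\lambda t&=q^{-1}p,&\lambda^{-1}s+t&=qp,\label{e-1}\\
1+s\xi&=q\beta,&1+s\eta&=q\gamma,\label{e-2}\\
\xi(\lambda-q\beta)&=0,&\eta(\lambda-q\gamma)&=0.\label{e-3}
\end{align}

\emph{Case $p=0$.} Then $s=-\lambda t$, and $s\neq t$ gives $t\neq0$ and
$\lambda\neq-1$. Rescale $\w_0$ so that $t=-1$ and $s=\lambda$. By
\eqref{e-2}, $\xi=(q\beta-1)/\lambda$ and $\eta=(q\gamma-1)/\lambda$. Now
\eqref{e-3} says that
\[
\beta=\lambda^iq^{-1},\qquad\gamma=\lambda^jq^{-1}
\qquad\text{for some }i,j\in\{0,1\}.
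\]
Thus a calculus with $\w(bc)=0$ is determined by the three numbers in
\begin{equation}\label{e-inv}
\w(a)=-\lambda\w(d),\qquad\w(ba)=\beta\w(b),\qquad\w(ca)=\gamma\w(c).
\end{equation}
The calculi of types I and II have $\w(bc)=0$. If $\lambda\neq1$, take type I
with $f(a)=\lambda$. Then $(f-1)(a)=-\lambda(f-1)(d)$, and
$\copr(f^ix)=f^i\ot f^ix+f^ix\ot f^ik$ gives
$(f^ix)(ba)=\lambda^iq^{-1}(f^ix)(b)$. In the same way
$(f^jy)(ca)=\lambda^jq^{-1}(f^jy)(c)$. So this calculus has the same three
numbers as $\Ga$. If $\lambda=1$, the same is true for type II, since
$G(a)=-G(d)$.

\emph{Case $p\neq0$.} Then $\xi=\eta=0$, so $\beta=\gamma=q^{-1}$ by
\eqref{e-2}, and $\lambda=q^{-2}$ by \eqref{e-1}. Rescale $\w_0$ so that
$p=q^{-1}$. Then $t=1-q^2s$, and $\Ga$ is determined by $s$. Write
$s=\delta(q^{-2}-1)$. The condition $s\neq t$ becomes
$\delta(q^{-2}-q^2)\neq1$. The functional $yx+\delta(k^2-1)$ takes the value
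$q^{-1}$ at $bc$ and the value $s$ at $a$. Hence $\Ga$ is the calculus of
type III with parameter $\delta$.
\end{proof}

\section{The two remaining conditions}\label{s-restr}

\subsection{The number of 2-forms}

\begin{prop}\label{p-two}
The calculi of Proposition~\ref{p-types} satisfy $\dim\two\leq3$. Equality
holds exactly for type {\rm I} with $f^{i+j}k^2\in\{1,f,f^2\}$ and for type
{\rm III} with $\delta=(q^2-1)^{-2}$.
\end{prop}

\begin{proof}
Let $1,H,X,Y$ be the basis of $\bX$ given in Proposition~\ref{p-types}. The
homogeneous components of $\bX^2$ are $\comp X^2$, $\comp Y^2$ and
\begin{gather*}
W_+=\Lin\{X,HX,XH\},\qquad W_-=\Lin\{Y,HY,YH\},\\
W_0=\Lin\{1,H,H^2,XY,YX\}.
\end{gather*}
All dimensions below follow from \eqref{e-rel} and Lemma~\ref{l-ind}. Since
$X^2$ and $Y^2$ are nonzero, Lemma~\ref{l-dim} gives
\[
\dim\two=11-\dim W_+-\dim W_--\dim W_0.
\]

\emph{Type} I. We have $W_+=\Lin\{X,fX\}$ and $W_-=\Lin\{Y,fY\}$, both of
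dimension $2$. Put $m=i+j$. Then $XY$ and $YX$ are nonzero multiples of
$f^mxy$ and $f^myx$. Since $f^m\in\{1,f,f^2\}$,
\[
W_0=\Lin\{1,f,f^2,f^mk^2,f^myx\}.
\]
The characters $1,f,f^2$ are distinct. So $\dim W_0=4$ if
$f^mk^2\in\{1,f,f^2\}$, and $\dim W_0=5$ otherwise.

\emph{Type} II. Here $\dim W_\pm\geq2$, and $W_0=\Lin\{1,G,G^2,k^2,yx\}$ has
dimension $5$.

\emph{Type} III. The space $W_0=\Lin\{1,k^2,yx,H^2\}$ has dimension $4$,
because $H^2$ contains the monomial $y^2x^2$ with coefficient $q^2$. Put
$\kappa=\delta(q^4-q^2)-\nu$. Then
\begin{align*}
Hx&=yx^2+\delta k^2x,&xH-q^2Hx&=\nu x+\kappa k^2x,\\
yH&=y^2x+\delta yk^2,&Hy-q^2yH&=\nu y+\kappa yk^2.
\end{align*}
Hence $\dim W_\pm=2$ if $\kappa=0$, and $\dim W_\pm=3$ otherwise. Finally,
$\kappa=0$ means $\delta=(q^2-1)^{-2}$.
\end{proof}

\subsection{Invariance under automorphisms}

Twisting a calculus by a Hopf algebra automorphism $\varphi$ of $\A$ replaces
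$\w$ by $\w\circ\varphi$. The calculus is \emph{Hopf-invariant} if it is
isomorphic to all its twists, that is, if $\varphi(\R)=\R$ for all $\varphi$.
The next statement is known; see \cite[Subsection 5.3]{H}.

\begin{lemma}\label{l-aut}
Hopf-invariant calculi are graded. If $q$ is not a root of unity, then graded
calculi are Hopf-invariant.
\end{lemma}

\begin{proof}
For $\alpha\in\comp^\times$ let $\varphi_\alpha$ be the Hopf algebra
automorphism which acts as $\alpha^n$ in degree $n$. A subspace is stable under
all $\varphi_\alpha$ if and only if it is graded. It remains to see that there
are no other automorphisms $\varphi$ if $q$ is not a root of unity. In that
case $u=(u^i_j)$ is the only irreducible two-dimensional corepresentation up to
equivalence \cite[Chapter 4]{KS}, so $\varphi(u)=gug^{-1}$ for a scalar matrix
$g$. Moreover $\varphi$ commutes with $S^2$, which has the eigenvalues
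$1,q^{-2},q^2,1$ on $a,b,c,d$. Hence $\varphi(b)\in\comp b$ and
$\varphi(c)\in\comp c$. So $g$ is diagonal and $\varphi$ is some
$\varphi_\alpha$.
\end{proof}

\section{The eleven calculi}\label{s-main}

We state the result in the notation of \cite{H}. There $K=f_{q^{1/2}}$, and the
functionals $E,F$ are related to ours by
\[
k=K^2,\qquad x=q^{-1/2}FK,\qquad y=q^{-1/2}KE.
\]
The first column of the following table is the number in the list of
\cite[Subsection 5.2]{H}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|c|c|l}
\text{No.}&f&(i,j)&\text{basis of }\bX\\ \hline
17&k^2&(0,0)&1,\ K^4,\ FK,\ KE\\
18&k&(0,0)&1,\ K^2,\ FK,\ KE\\
20&\coun_-k&(0,0)&1,\ \coun_-K^2,\ FK,\ KE\\ \hline
8&k^2&(1,0)&1,\ K^4,\ FK^5,\ KE\\
9&k^{-2}&(1,0)&1,\ K^{-4},\ FK^{-3},\ KE\\
13&k^2&(0,1)&1,\ K^4,\ FK,\ K^5E\\
14&k^{-2}&(0,1)&1,\ K^{-4},\ FK,\ K^{-3}E\\ \hline
10&k^{-1}&(1,1)&1,\ K^{-2},\ FK^{-1},\ K^{-1}E\\
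11&\coun_-k^{-1}&(1,1)&1,\ \coun_-K^{-2},\ F\coun_-K^{-1},\ \coun_-K^{-1}E\\
12&k^{-2}&(1,1)&1,\ K^{-4},\ FK^{-3},\ K^{-3}E\\ \hline
1&\multicolumn{2}{c|}{\text{type III}}&
1,\ FK^2E+q^5(q^2-1)^{-2}K^4,\ FK,\ KE
\end{array}
\]

\begin{thm}\label{t-main}
Let $q\neq0$ and $q^4\neq1$. Assume that a left-covariant FODC $\Ga$ over
$\OSL$ satisfies the following conditions:
\begin{itemize}
\item[{\rm(i)}] $\Ga$ is three-dimensional,
\item[{\rm(ii)}] $\w(u^1_2)$, $\w(u^2_1)$, $\w(u^1_1-u^2_2)$ is a basis of
$\Ga$ as a left module,
\item[{\rm(iii)}] $\dim\two\geq3$,
\item[{\rm(iv)}] $\Ga$ is Hopf-invariant.
\end{itemize}
Then $\Ga$ is isomorphic to one of the eleven calculi in the table. If $q$ is
not a root of unity, then these calculi are pairwise non-isomorphic and all of
them satisfy {\rm(i)--(iv)}, with equality in {\rm(iii)}.
\end{thm}

\begin{proof}
Conditions (i) and (ii) together are equivalent to (LI), and $\Ga$ is graded by
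Lemma~\ref{l-aut}. By Propositions~\ref{p-types} and~\ref{p-two} there are two
possibilities.

The first is type I with $f^{i+j}k^2\in\{1,f,f^2\}$. Since $k^2\neq1$, this
condition means
\[
k^2\in
\begin{cases}
\{f,f^2\}&\text{if }i+j=0,\\
\{f^{-1},f\}&\text{if }i+j=1,\\
\{f^{-2},f^{-1}\}&\text{if }i+j=2.
\end{cases}
\]
The solutions are the first $3+4+3$ rows of the table. The second possibility
is type III with $\delta=(q^2-1)^{-2}$. It gives the last row, because by
\eqref{e-rel}
\[
q^3(yx+\delta k^2)=FK^2E+q^5(q^2-1)^{-2}K^4-q\nu.
\]

Now let $q$ not be a root of unity. In the first ten rows $f^2\neq1$. In the
last row the inequality $\delta(q^{-2}-q^2)\neq1$ reduces to $q^4\neq-1$. So
all eleven calculi occur in Proposition~\ref{p-types}, and they satisfy
(i)--(iv) by Proposition~\ref{p-two} and Lemma~\ref{l-aut}. The last one is the
only one with $\w(bc)\neq0$. The others are distinguished by the numbers
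$(\lambda,\beta,\gamma)=(f(a),f(a)^iq^{-1},f(a)^jq^{-1})$ of \eqref{e-inv}.
\end{proof}

\begin{rems}
1. The paper \cite{H} contains further results which are not reproved here: the
list of all unital right coideals of dimension at most four, the calculi which
satisfy (i)--(iii) but not (iv), and the $*$-structures, braidings and
cohomology of the eleven calculi.

2. The four calculi of \cite[Theorem 1]{SS} are those of type I with $f=k^2$.
By Proposition~\ref{p-two}, those with $i+j\leq1$ have three independent
left-invariant 2-forms and the fourth has two. This agrees with \cite{H}. For
$i+j=1$ it differs from \cite[Lemma 3]{SS}, but it is confirmed by the three
quadratic-linear relations for these calculi which are displayed in
\cite[Section 2]{SS}.
\end{rems}

\end{document}
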